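\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\para}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\Asso}{Asso}

\title{Cambrian associahedra of skeletal directed graphs}
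\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A skeletal directed acyclic graph~$D$ has a Cambrian lattice and a Cambrian associahedron for each choice of signs on its vertices.
V.~Pilaud conjectured that four conditions are equivalent: $D$ avoids a certain induced subgraph on four vertices, all its Cambrian associahedra have the same number of vertices, they have isomorphic graphs, and they have isomorphic face lattices.
We settle this conjecture.
We prove that the first two conditions are equivalent, and that they force all Cambrian associahedra to share their $f$-vector and their degree sequence.
The necessity of the first condition comes from an inequality for the acyclic orientations of a bipartite graph between two rooted forests.
We then show that these two conditions do not imply the other two: a rooted tree on seven vertices has two Cambrian associahedra with non-isomorphic graphs.
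All four conditions remain equivalent when~$D$ contains no tournament on five vertices.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:introduction}

The Cambrian lattices of N.~Reading~\cite{Reading} are lattice quotients of the weak order which generalize the Tamari lattice.
For the symmetric group, they are indexed by sequences of signs, and they are realized by the associahedra of C.~Hohlweg and C.~Lange~\cite{HohlwegLange}.
Although the lattice depends on the signs, its cardinality is always a Catalan number, and the face lattice of the polytope is always the same.
The latter invariance even holds in all finite Coxeter groups~\cite{ReadingSpeyer}.
This paper examines what remains of these two invariance properties when permutations are replaced by acyclic reorientations of a directed graph.

\para{Acyclic reorientation lattices.}
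Let~$D$ be a directed acyclic graph on a finite set~$V$.
Its acyclic reorientations are ordered by inclusion of their sets of reversed arcs.
They correspond to the regions of the \defn{graphical arrangement} of~$D$, which consists of the hyperplanes~$x_u = x_v$ of~$\R^V$ for the arcs~$(u,v)$ of~$D$.
Following~\cite{Pilaud}, the graph~$D$ is \defn{skeletal} if
\begin{itemize}
\item the transitive reduction of each induced subgraph of~$D$ is a forest, and
\item each directed path whose endpoints are joined by an arc induces a tournament.
\end{itemize}
In this case, the acyclic reorientations form a semidistributive lattice, and all quotients of this lattice are realized by polytopes~\cite{Pilaud}.
For a tournament, this lattice is the weak order.

\para{Cambrian lattices and Cambrian associahedra.}
Each \defn{signature} $\eps \in \{-1,1\}^V$ selects one of these quotients, called a \defn{Cambrian lattice} of~$D$.
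Its cover graph is the graph of a polytope~$\Asso(D,\eps)$, called a \defn{Cambrian associahedron} of~$D$ (see Section~\ref{subsec:cells}).
The signature equal to~$1$ everywhere gives the \defn{Tamari lattice} of~$D$.
For instance,
\begin{itemize}
\item for a tournament, we get back the lattices of~\cite{Reading} and the polytopes of~\cite{HohlwegLange},
\item for the transitive closure of a rooted tree, the Tamari lattice is the ornamentation lattice of~\cite{DefantSack}, as shown in~\cite[Sect.~5]{ABGPS}.
\end{itemize}

In general, these polytopes are not simple, and their number of vertices depends on the signature.
The smallest example of this dependence is the graph~$\K$ on~$\{1,2,3,4\}$ whose arcs are all pairs~$(i,j)$ with~$i<j$ except~$(1,4)$, see Figure~\ref{fig:graphs}\,(left).
Its Cambrian lattices have $12$ elements when~$\eps_2 = \eps_3$, and $13$ elements otherwise.
On the basis of computations on small graphs, V.~Pilaud proposed that~$\K$ is the only obstruction to both invariance properties.

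\begin{conjecture}[\cite{Pilaud}]
\label{conj:Pilaud}
The following conditions are equivalent for a skeletal graph~$D$:
\begin{enumerate}[(i)]
\item $D$ has no induced subgraph isomorphic to~$\K$,
\item all Cambrian lattices of~$D$ have the same number of elements,
\item all Cambrian lattices of~$D$ have isomorphic undirected cover graphs,
\item all Cambrian associahedra of~$D$ have isomorphic face lattices.
\end{enumerate}
\end{conjecture}

The implications (iv)\,$\Rightarrow$\,(iii)\,$\Rightarrow$\,(ii) are immediate.
We are not aware of earlier general results on the others.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth, inner sep=2pt, baseline=0]
	\foreach \i in {1,...,4} \node (\i) at (1.2*\i,0) {$\i$};
	\draw[->] (1) -- (2); \draw[->] (2) -- (3); \draw[->] (3) -- (4);
	\draw[->] (1) to[bend left=40] (3);
	\draw[->] (2) to[bend right=40] (4);
\end{tikzpicture}
\hspace{2cm}
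\begin{tikzpicture}[>=stealth, inner sep=2pt, baseline=0]
	\node (1) at (0,.6) {$1$}; \node (2) at (0,-.6) {$2$};
	\node (3) at (1.2,0) {$3$}; \node (4) at (2.4,0) {$4$};
	\node (5) at (2.4,-.8) {$5$}; \node (6) at (3.6,0) {$6$};
	\node (7) at (4.8,0) {$7$};
	\foreach \i/\j in {1/3,2/3,3/4,4/6,5/6,6/7} \draw[->] (\i) -- (\j);
\end{tikzpicture}
\caption{The graph~$\K$ (left) and the rooted tree of Theorem~\ref{thm:main3} (right).}
\label{fig:graphs}
\end{figure}

\para{Main results and overview.}
We show that the enumerative half of Conjecture~\ref{conj:Pilaud} holds in a stronger form, and that its structural half fails.

In Section~\ref{sec:fans}, we cut~$D$ along an edge~$e$ of its transitive reduction, and we describe the normal fan of~$\Asso(D,\eps)$ in terms of the fans of the two sides.
This lets us follow the effect of a \defn{switch} at~$e$, which negates all signs on one side of~$e$.
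We call~$e = (a,b)$ \defn{complete} if it is not the middle arc~$(2,3)$ of an induced copy of~$\K$.
We study switches at complete edges in Section~\ref{sec:complete}, and switches at the other edges in Section~\ref{sec:incomplete}.
Together, they give our first result.

\begin{theorem}
\label{thm:main1}
The following conditions are equivalent for a skeletal graph~$D$:
\begin{itemize}
\item $D$ has no induced subgraph isomorphic to~$\K$,
\item all Cambrian lattices of~$D$ have the same number of elements,
\item all Cambrian associahedra of~$D$ have the same $f$-vector,
\item the graphs of all Cambrian associahedra of~$D$ have the same degree sequence.
\end{itemize}
\end{theorem}

The difficulty in the necessity of the first condition is that the effects of different copies of~$\K$ could cancel.
The following inequality rules this out.

\begin{theorem}
\label{thm:main2}
Let~$D$ be a skeletal graph, $e$ be an edge of its transitive reduction, and~$\eps$ be obtained from the constant signature~$1$ by a switch at~$e$.
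Then the Cambrian lattice of signature~$\eps$ has at least as many elements as the Tamari lattice of~$D$, with equality if and only if~$e$ is complete.
\end{theorem}

Finally, we turn to isomorphisms in Section~\ref{sec:isomorphisms}.

\begin{theorem}
\label{thm:main3}
Conjecture~\ref{conj:Pilaud} holds for all skeletal graphs with no tournament on five vertices, but it is false in general.
Namely, the transitive closure of the tree of Figure~\ref{fig:graphs}\,(right) satisfies Conditions~(i) and~(ii), and it satisfies neither~(iii) nor~(iv).
\end{theorem}

We do not characterize the skeletal graphs which satisfy~(iii) or~(iv).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cambrian fans}
\label{sec:fans}

From now on, $D$ is a skeletal graph on~$V$ and~$T$ is its transitive reduction.
We speak of the \defn{arcs} of~$D$ and of the \defn{edges} of~$T$.
We collect some properties of~$D$ (Section~\ref{subsec:skeletal}), describe the cells of its Cambrian fans (Section~\ref{subsec:cells}), and decompose them along an edge (Section~\ref{subsec:cutting}).

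\subsection{Skeletal graphs}
\label{subsec:skeletal}

We write~$u \le v$ if the forest~$T$ has a directed path from~$u$ to~$v$.
If~$(u,v)$ is an arc, then~$u < v$, and~$(u',v')$ is an arc whenever~$u \le u' < v' \le v$.
We use this constantly.
Note also that taking induced subgraphs and reversing all arcs both preserve skeletal graphs.

\begin{lemma}
\label{lem:chordal}
The undirected graph underlying~$D$ is chordal, meaning that it has no induced cycle of length at least~$4$.
\end{lemma}

\begin{proof}
The transitive reduction of such a cycle is a forest, so one of its arcs joins the endpoints of a directed path formed by all the others.
Its vertices then induce a tournament, a contradiction.
\end{proof}

A shortest directed cycle has no chord.
Hence, an orientation of a chordal graph is acyclic as soon as it has no directed triangle.

\begin{definition}
\label{def:cut}
For an edge~$e = (a,b)$, let~$V^+$ be the connected component of~$b$ in~$T \ssm \{e\}$, and let~$V^- := V \ssm V^+$.
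We denote by~$D^-$ and~$D^+$ the subgraphs of~$D$ induced by these sets, and we let
\[
U_e := \set{u \le a}{(u,b) \text{ is an arc}}
\qquad\text{and}\qquad
W_e := \set{v \ge b}{(a,v) \text{ is an arc}}.
\]
An arc is \defn{crossing} if it has one endpoint in~$V^-$ and one in~$V^+$.
\end{definition}

The path of~$T$ between the endpoints of a crossing arc uses~$e$, so all crossing arcs lie in~$U_e \times W_e$.
A pair~$(u,v) \in U_e \times W_e$ fails to be an arc exactly when~$u < a < b < v$ induce a copy of~$\K$.
Thus, $e$ is complete if and only if all pairs of~$U_e \times W_e$ are arcs.

\begin{lemma}
\label{lem:complete}
\begin{enumerate}[(i)]
\item All edges are complete if and only if~$D$ has no induced copy of~$\K$.
\item If~$e$ is complete, then at least one of~$U_e$ and~$W_e$ is a chain for~$\le$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), one direction holds by definition.
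Conversely, assume that~$u < s < t < v$ induce a copy of~$\K$, and pick an edge~$e$ of the path from~$s$ to~$t$.
The arcs~$(u,t)$ and~$(s,v)$ show that~$u \in U_e$ and~$v \in W_e$, so~$e$ is not complete.
For~(ii), two incomparable vertices of~$U_e$ and two incomparable vertices of~$W_e$ would induce a cycle of length~$4$, against Lemma~\ref{lem:chordal}.
\end{proof}

\subsection{Shards and cells}
\label{subsec:cells}

A \defn{wall} of a complete fan is a cone of codimension~$1$, a \defn{cell} is the relative interior of a cone, and a \defn{chamber} is a cell of full dimension.

\begin{definition}
Given a signature~$\eps$, the \defn{shard} of an arc~$(u,v)$ is the cone
\[
\Sigma_{uv} := \set{x \in \R^V}{x_u = x_v \text{ and } \eps_w (x_u - x_w) \ge 0 \text{ for all } u < w < v}.
\]
\end{definition}

Our main results rely on the literature only through the next statement.
The reader can take it as a definition of the Cambrian associahedra, up to normal equivalence.

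\begin{proposition}[\cite{Pilaud}]
\label{prop:Pilaud}
For any signature~$\eps$, the normal fan~$\Fan(D,\eps)$ of~$\Asso(D,\eps) \subset \R^V$ coarsens the fan of the graphical arrangement of~$D$, and the union of its walls is the union of the shards~$\Sigma_{uv}$ of all arcs of~$D$.
The graph of~$\Asso(D,\eps)$ is the undirected cover graph of the Cambrian lattice of signature~$\eps$.
\end{proposition}

The faces of dimension~$k$ of~$\Asso(D,\eps)$ correspond to the cells of codimension~$k$ of~$\Fan(D,\eps)$.
Each chamber is of the form~$\set{x \in \R^V}{x_u < x_v \text{ for all } u \prec v}$ for a unique partial order~$\prec$ on~$V$, which we call its \defn{poset}.
The facets of the chamber correspond to the cover relations of~$\prec$, so the number of cover relations is the degree of the corresponding vertex of~$\Asso(D,\eps)$.

For~$x \in \R^V$, let~$Z(x)$ be the set of arcs whose shard contains~$x$.
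For a set~$Z$ of arcs, let~$L_Z$ be the subspace defined by~$x_u = x_v$ for all~$(u,v) \in Z$.

\begin{lemma}
\label{lem:cells}
The cells of~$\Fan(D,\eps)$ are the connected components of the fibers of~$x \mapsto Z(x)$.
The cell containing~$x$ is open in~$L_{Z(x)}$.
\end{lemma}

\begin{proof}
Each wall lies in the hyperplane of some arc.
Fix an arc~$(u,v)$.
By Proposition~\ref{prop:Pilaud}, the shard~$\Sigma_{uv}$ and the union of the walls lying in~$x_u = x_v$ agree outside the hyperplanes of the other arcs.
Taking closures shows that they are equal.
Each shard is thus a union of cones, so that~$Z(x)$ is constant on each cell.
The linear span of a cone of a complete fan is the intersection of the spans of the walls containing it, so the cell of~$x$ spans~$L_{Z(x)}$.
The fiber of~$Z$ is therefore a disjoint union of cells which are connected and open in~$L_Z$.
\end{proof}

\begin{corollary}
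\label{coro:reparametrization}
If~$g : \R \to \R$ is strictly increasing, then~$x$ and~$(g(x_v))_{v \in V}$ lie in the same cell.
\end{corollary}

\begin{proof}
The relative order of the coordinates, hence~$Z$, is constant on the segment joining them.
\end{proof}

\begin{definition}
Let~$u$ and~$v$ be equal or joined by an arc, in either direction.
We say that~$u$ is \defn{visible past}~$v$ at~$x \in \R^V$ if~$\eps_w(x_u - x_w) \ge 0$ for all vertices~$w$ of the path of~$T$ between~$u$ and~$v$, including~$v$.
\end{definition}

\begin{lemma}
\label{lem:visible}
If~$u$ is visible past~$v$ at some point of a cell~$C$, then the sign of~$x_u - x_w$ is constant on~$C$ for each vertex~$w$ of the path between~$u$ and~$v$.
In particular, $u$ is visible past~$v$ on all of~$C$.
\end{lemma}

\begin{proof}
Let~$u = w_0, w_1, \dots, w_k = v$ be this path, and assume that the claim holds for~$w_0, \dots, w_{i-1}$.
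Then a point~$x \in C$ satisfies~$x_u = x_{w_i}$ if and only if it lies in the shard of the arc joining~$u$ and~$w_i$.
By Lemma~\ref{lem:cells}, $x_u - x_{w_i}$ vanishes everywhere or nowhere on the connected set~$C$.
\end{proof}

\subsection{Cutting along an edge}
\label{subsec:cutting}

Fix an edge~$e = (a,b)$.
We still write~$\eps$ for its restrictions to~$V^-$ and~$V^+$.
Given cells~$C^-$ of~$\Fan(D^-,\eps)$ and~$C^+$ of~$\Fan(D^+,\eps)$, Lemma~\ref{lem:visible} allows us to define
\begin{align*}
U(C^-) & := \set{u \in U_e}{u \text{ is visible past } a \text{ on } C^-}, \\
W(C^+) & := \set{v \in W_e}{v \text{ is visible past } b \text{ on } C^+}.
\end{align*}

\begin{proposition}
\label{prop:cutting}
The cells of~$\Fan(D,\eps)$ are the nonempty sets obtained from a product of cells~$C^- \times C^+$ by prescribing the sign (negative, zero or positive) of~$x_u - x_v$ for each arc~$(u,v)$ in~$U(C^-) \times W(C^+)$.
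\end{proposition}

\begin{proof}
The shard of an arc of~$D^-$ or~$D^+$ only involves the coordinates of its own side.
A point~$x$ of~$C^- \times C^+$ lies in the shard of a crossing arc~$(u,v)$ if and only if~$u \in U(C^-)$, $v \in W(C^+)$ and~$x_u = x_v$.
By Lemma~\ref{lem:cells} applied to~$D^-$ and~$D^+$, each set of the statement thus lies in the fiber of some~$Z$ and is open in~$L_Z$.
As these sets are convex and partition~$\R^V$, they are the connected components of the fibers.
\end{proof}

\begin{definition}
The \defn{switch} of~$\eps$ at~$e$ is the signature~$\eps^e$ equal to~$\eps$ on~$V^-$ and to~$-\eps$ on~$V^+$.
\end{definition}

The cells of~$\Fan(D^+,-\eps)$ are the opposites~$-C^+$ of the cells~$C^+$ of~$\Fan(D^+,\eps)$, and~$C^+$ and~$-C^+$ have the same set~$W(C^+)$ of visible vertices.
To compare~$\eps$ and~$\eps^e$, we will therefore compare the subdivisions of~$C^- \times C^+$ and of~$C^- \times (-C^+)$.

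\begin{remark}
\label{rem:switches}
Negating~$\eps$ on a connected component of~$T$ changes~$\Fan(D,\eps)$ by a linear isomorphism.
Up to this operation, it does not matter which side of~$e$ is negated in a switch.
Since reversing all arcs of~$D$ preserves the shards, $U_e$ and~$W_e$ play symmetric roles.
Moreover, switches and these negations connect any two signatures.
Indeed, to change the sign of a single vertex~$w$, negate the far side of each edge incident to~$w$, and then the component of~$w$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Complete edges}
\label{sec:complete}

In this section, we prove that a switch at a complete edge preserves the $f$-vector and the degree sequence (Section~\ref{subsec:invariance}).
We then compute the $f$-vector for rooted trees (Section~\ref{subsec:rooted}).

\subsection{Faces and degrees}
\label{subsec:invariance}

Let~$e$ be a complete edge.
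By Lemma~\ref{lem:complete}\,(ii) and Remark~\ref{rem:switches}, we can assume in the next two proofs that~$W_e$ is a chain.

\begin{proposition}
\label{prop:fVector}
If~$e$ is complete, then~$\Asso(D,\eps)$ and~$\Asso(D,\eps^e)$ have the same $f$-vector.
\end{proposition}

\begin{proof}
Fix cells~$C^-$ and~$C^+$.
As~$W_e$ is a chain, Lemma~\ref{lem:visible} shows that the relative order of the coordinates indexed by~$W(C^+)$ is constant on~$C^+$.
Their distinct values~$\lambda_1 < \dots < \lambda_m$ are thus linear functions on~$C^+$.
Let~$\Delta_m := \set{\lambda \in \R^m}{\lambda_1 < \dots < \lambda_m}$.
The linear map
\[
\pi : C^- \times C^+ \longrightarrow C^- \times \Delta_m,
\qquad
(x^-,x^+) \longmapsto (x^-, \lambda(x^+))
\]
is surjective by Corollary~\ref{coro:reparametrization}.
Subdivide~$C^- \times \Delta_m$ according to the signs of~$x_u - \lambda_i$ for all~$u \in U(C^-)$ and~$1 \le i \le m$.
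Since~$e$ is complete, Proposition~\ref{prop:cutting} says that the cells contained in~$C^- \times C^+$ are the preimages of the pieces of this subdivision.
Preimages under a surjective linear map between relatively open cones preserve the codimension of these pieces.
Hence, the number of cells of each codimension in~$C^- \times C^+$ only depends on~$C^-$ and~$m$.
We conclude since~$C^+$ and~$-C^+$ have the same dimension and the same~$m$.
\end{proof}

\begin{proposition}
\label{prop:degrees}
If~$e$ is complete, then the graphs of~$\Asso(D,\eps)$ and~$\Asso(D,\eps^e)$ have the same degree sequence.
\end{proposition}

\begin{proof}
Fix chambers~$C^-$ and~$C^+$ with posets~$\prec^-$ and~$\prec^+$.
Let~$U := U(C^-)$, and let $w_1 \prec^+ \dots \prec^+ w_m$ be the vertices of~$W(C^+)$.
By Proposition~\ref{prop:cutting}, the chambers contained in~$C^- \times C^+$ correspond to the maps~$p : U \to \{0, \dots, m\}$ which are weakly increasing for~$\prec^-$.
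The poset of the chamber of~$p$ is generated by~$\prec^-$, $\prec^+$, and the relations~$w_{p(u)} \prec u$ for~$p(u) > 0$ and~$u \prec w_{p(u)+1}$ for~$p(u) < m$.
Among these generating relations, the cover relations are
\begin{itemize}
\item the relations~$w_{p(u)} \prec u$ (resp.~$u \prec w_{p(u)+1}$) such that~$u$ is minimal (resp.~maximal) for~$\prec^-$ in its fiber under~$p$,
\item the cover relations~$s \prec^- t$ for which there are no~$u,u' \in U$ with~$s \preceq^- u$, $u' \preceq^- t$ and~${p(u) < p(u')}$,
\item the cover relations of~$\prec^+$, except those of the form~$w_i \prec^+ w_{i+1}$ with~$i \in p(U)$.
\end{itemize}
The number of relations of the first two kinds only depends on the sequence of nonempty fibers of~$p$ and on~$p(U) \cap \{0,m\}$.

Let~$p'$ be the map with the same sequence of nonempty fibers as~$p$, and whose image is obtained from~$p(U)$ by replacing each~$i \notin \{0,m\}$ by~$m-i$.
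Then~$p \mapsto p'$ is an involution on weakly increasing maps.
The poset of~$-C^+$ is the opposite of~$\prec^+$, so that the value~$m-i$ now designates the gap between~$w_{i+1}$ and~$w_i$.
Hence, the chamber of~$p$ in~$C^- \times C^+$ and the chamber of~$p'$ in~$C^- \times (-C^+)$ have the same number of cover relations of each kind.
\end{proof}

\begin{remark}
These proofs never use that the entries of~$\eps$ are nonzero.
Signatures in~$\{-1,0,1\}^V$ describe further quotient fans of~\cite{Pilaud}.
When~$D$ has no induced copy of~$\K$, their $f$-vectors and degree sequences thus only depend on the positions of the zeros.
For tournaments, these are permutree fans, whose face numbers were studied in~\cite{PilaudPons}.
\end{remark}

\subsection{Rooted trees}
\label{subsec:rooted}

Assume here that~$T$ is a tree with all edges oriented towards a root, and that~$D$ is its transitive closure.
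Then~$D$ is skeletal, and it has no induced copy of~$\K$ since it is transitive.
For~$x \in \R^V$, the \defn{list}~$\Lambda(v)$ of a vertex~$v$ is the set of vertices~$w \ge v$ which are visible past~$v$.
If~$v$ has parent~$v'$, then
\begin{equation}
\label{eq:lists}
\Lambda(v) = \{v\} \cup \set{w \in \Lambda(v')}{\eps_v (x_w - x_v) \ge 0}.
\end{equation}
Build~$T$ from its root by adding one leaf at a time, and apply Proposition~\ref{prop:cutting} to each new edge.
We obtain that choosing a cell of~$\Fan(D,\eps)$ amounts to \defn{inserting} each new vertex~$v$ in the list of its parent~$v'$, that is, to choosing the position of~$x_v$ relative to the coordinates indexed by~$\Lambda(v')$.
For paths, this is closely related to the generating trees of~\cite{ChatelPilaud}.

\begin{proposition}
\label{prop:rooted}
Define polynomials in~$z$ by
\[
P_v(m) := \prod_{c \text{ child of } v} \bigg( \sum_{j=1}^{m+1} P_c(j) + z \sum_{j=1}^m P_c(j) \bigg).
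\]
If~$r$ is the root, the coefficient of~$z^k$ in~$P_r(1)$ is the number of faces of dimension~$k$ of~$\Asso(D,\eps)$.
\end{proposition}

\begin{proof}
Suppose that~$x$ takes~$m$ distinct values on~$\Lambda(v)$, and let~$c$ be a child of~$v$.
If~$x_c$ lies in one of the~$m+1$ gaps determined by these values, then by~\eqref{eq:lists} the number of values on~$\Lambda(c)$ is~$1, \dots, m+1$, each for one gap.
If~$x_c$ equals one of these values, this number is~$1, \dots, m$, each for one value, and the codimension of the cell increases by one.
\end{proof}

\begin{example}
\label{exm:fVector}
All Cambrian associahedra of the transitive closure of the tree of Figure~\ref{fig:graphs}\,(right) have $f$-vector $(372, 1162, 1412, 834, 242, 30)$.
\end{example}

\begin{remark}
By~\cite[Sect.~5]{ABGPS}, the Tamari lattice of~$D$ is the ornamentation lattice of~$T$.
The formulas obtained there for the ornamentations of brooms and combs therefore count the elements of all Cambrian lattices of these trees.
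\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Incomplete edges}
\label{sec:incomplete}

This section contains the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}.
We count acyclic orientations of a bipartite graph between two posets (Section~\ref{subsec:orientations}), prove an inequality when these posets are rooted forests (Section~\ref{subsec:forests}), and apply it to Cambrian fans (Section~\ref{subsec:comparison}).

\subsection{Acyclic orientations between two posets}
\label{subsec:orientations}

Let~$X$ and~$Y$ be two disjoint finite posets, and~$G$ be a bipartite graph between~$X$ and~$Y$.
We see each strict order relation as an arrow from the smaller to the larger element.

\begin{definition}
An orientation of~$G$ is \defn{admissible} if it forms an acyclic directed graph together with the order relations of~$X$ and~$Y$.
Sources and directed paths refer to this whole directed graph.
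We denote by~$\alpha(X,Y)$ the number of admissible orientations, and by~$\sigma(X,Y)$ the number of those which have a source in~$X$ and a source in~$Y$.
\end{definition}

We use the same notation for subsets of~$X$ and~$Y$, with the induced orders and the induced graph.
In the sums below, $I$ and~$J$ range over the lower sets of~$X$ and~$Y$ respectively, unless otherwise stated.

\begin{lemma}
\label{lem:universal}
Let~$y \in Y$ be adjacent in~$G$ to all elements of~$X$, and let~$Y' := Y \ssm \{y\}$.
Then
\[
\alpha(X,Y) =
\begin{cases}
\sum_I \alpha(X \ssm I, Y') & \text{if $y$ is the minimum of~$Y$,} \\
\sum_I \alpha(I, Y') & \text{if $y$ is the maximum of~$Y$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
In an admissible orientation, the elements of~$X$ pointing to~$y$ form a lower set~$I$.
If~$y$ is the minimum of~$Y$, all edges between~$I$ and~$Y'$ must point to~$Y'$.
No directed cycle can then meet~$I \cup \{y\}$, so the remaining edges can form any admissible orientation between~$X \ssm I$ and~$Y'$.
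The other case is symmetric.
\end{proof}

The next identity uses a decomposition according to sources, in the spirit of the theory of heaps~\cite{CartierFoata, Viennot}.

\begin{lemma}
\label{lem:sources}
We have
\[
1 + \sum_{I,J} \alpha(X \ssm I, Y \ssm J) = \sum_I \alpha(X \ssm I, Y) + \sum_J \alpha(X, Y \ssm J) + \sum_{I,J} \sigma(X \ssm I, Y \ssm J).
\]
\end{lemma}

\begin{proof}
Let~$\beta(X,Y)$ (resp.~$\gamma(X,Y)$) count the admissible orientations with no source in~$X$ (resp.~in~$Y$).
Since a nonempty acyclic directed graph has a source,
\begin{equation}
\label{eq:sources}
\delta(X,Y) + \alpha(X,Y) = \beta(X,Y) + \gamma(X,Y) + \sigma(X,Y),
\end{equation}
where~$\delta(X,Y)$ is~$1$ if~$X = Y = \varnothing$ and~$0$ otherwise.

In an admissible orientation, the elements of~$X$ which cannot be reached from~$Y$ form a lower set~$I$.
All edges of~$G$ incident to~$I$ point to~$Y$, and deleting~$I$ leaves an admissible orientation with no source in~$X \ssm I$.
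Conversely, in such an orientation each element of~$X \ssm I$ is reached from a source, hence from~$Y$.
This decomposition is thus a bijection, and we get
\[
\alpha(X,Y) = \sum_I \beta(X \ssm I, Y)
\qquad\text{and similarly}\qquad
\alpha(X,Y) = \sum_J \gamma(X, Y \ssm J).
\]
It remains to sum~\eqref{eq:sources} over all pairs~$(X \ssm I, Y \ssm J)$.
\end{proof}

\subsection{Reversing a rooted forest}
\label{subsec:forests}

A poset is a \defn{rooted forest} if the elements below any given element form a chain.
We say that~$G$ \defn{shrinks along}~$X$ if each neighbor of~$x'$ is a neighbor of~$x$ whenever~$x \le x'$ in~$X$.
Both properties pass to subsets.

\begin{lemma}
\label{lem:lowerUpper}
If~$X$ is a rooted forest and~$G$ shrinks along~$X$, then for any order on~$Y$,
\[
\sum_I \alpha(I,Y) \ge \sum_I \alpha(X \ssm I, Y).
\]
\end{lemma}

\begin{proof}
We argue by induction on~$|X|$, the empty case being trivial.

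Assume first that~$X$ is the disjoint union of two nonempty forests~$X_1$ and~$X_2$ with no relation between them.
For~$A \subseteq X_1$ and~$B \subseteq X_2$, we have
\[
\alpha(A \cup B, Y) = \sum_o \alpha(A, Y_o),
\]
where~$o$ ranges over the admissible orientations between~$B$ and~$Y$, and~$Y_o$ is the set~$Y$ ordered by the directed paths of~$o$.
Applying the induction hypothesis to~$X_1$ and each~$Y_o$, we obtain
\[
\sum_{I_1} \alpha(I_1 \cup B, Y) \ge \sum_{I_1} \alpha \big( (X_1 \ssm I_1) \cup B, Y \big)
\]
for any~$B \subseteq X_2$, where~$I_1$ ranges over the lower sets of~$X_1$.
The same holds with~$X_1$ and~$X_2$ exchanged.
Using these two inequalities one after the other gives the result.

Otherwise, $X$ has a minimum~$a$.
The elements of~$Y$ not adjacent to~$a$ are isolated in~$G$, and deleting them changes none of our numbers.
We can thus assume that~$a$ is adjacent to all of~$Y$.
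Let~$X' := X \ssm \{a\}$.
The lower sets of~$X$ are~$\varnothing$ and the sets~$I' \cup \{a\}$ for the lower sets~$I'$ of~$X'$.
We use successively Lemma~\ref{lem:universal} for~$a$, the induction hypothesis for~$X'$ and each~$Y \ssm J$, Lemma~\ref{lem:sources} for~$X'$ and~$Y$, and Lemma~\ref{lem:universal} for~$a$ again:
\begin{align*}
\sum_I \alpha(I,Y)
& = 1 + \sum_{I',J} \alpha(I', Y \ssm J) \\
& \ge 1 + \sum_{I',J} \alpha(X' \ssm I', Y \ssm J) \\
& \ge \sum_{I'} \alpha(X' \ssm I', Y) + \sum_J \alpha(X', Y \ssm J) \\
& = \sum_{I'} \alpha(X' \ssm I', Y) + \alpha(X,Y)
= \sum_I \alpha(X \ssm I, Y).
\qedhere
\end{align*}
\end{proof}

We denote by~$Y^\op$ the opposite of the poset~$Y$.

\begin{proposition}
\label{prop:reversal}
Assume that~$X$ and~$Y$ are rooted forests, that~$G$ shrinks along both of them, and that the union of~$G$ with the comparability graphs of~$X$ and~$Y$ is chordal.
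Then
\[
\alpha(X,Y^\op) \ge \alpha(X,Y).
\]
\end{proposition}

\begin{proof}
The hypotheses pass to subsets of~$X$ and~$Y$.
We argue by induction on~$|Y|$, the empty case being trivial.
Assume first that~$Y$ is the disjoint union of two nonempty forests~$Y_1$ and~$Y_2$ with no relation between them.
By chordality, admissibility is tested on triangles, and no triangle meets both~$Y_1$ and~$Y_2$.
Hence,~$\alpha(X,Y) = \alpha(X,Y_1) \, \alpha(X,Y_2)$, the same holds for the opposite orders, and we conclude by induction.

Otherwise, $Y$ has a minimum~$b$.
Let~$Y' := Y \ssm \{b\}$.
After deleting the elements of~$X$ which are isolated in~$G$, the element~$b$ is adjacent to all of~$X$.
Lemma~\ref{lem:universal}, the induction hypothesis and Lemma~\ref{lem:lowerUpper} then give
\[
\alpha(X,Y^\op) = \sum_I \alpha \big( I, (Y')^\op \big) \ge \sum_I \alpha(I, Y') \ge \sum_I \alpha(X \ssm I, Y') = \alpha(X,Y).
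\qedhere
\]
\end{proof}

\begin{example}
\label{exm:strict}
Let~$X = \{a < u\}$ and~$Y = \{b < v\}$, and let~$G$ have edges~$ab$, $av$ and~$ub$.
By Lemma~\ref{lem:universal} for~$b$, we have~$\alpha(X,Y) = 2+1+1 = 4$ while~$\alpha(X,Y^\op) = 1+2+2 = 5$.
\end{example}

\subsection{Comparison with the Tamari lattice}
\label{subsec:comparison}

Let~$\eps$ be the constant signature~$1$, let~$e = (a,b)$ be any edge, and let~$C^-$ and~$C^+$ be chambers of~$\Fan(D^-,\eps)$ and~$\Fan(D^+,\eps)$.
We order~$U := U(C^-)$ by setting~$u \tle u'$ if~$u$ lies on the path from~$u'$ to~$a$.
We order~$W := W(C^+)$ by setting~$v \tle v'$ if~$v$ lies on the path from~$b$ to~$v'$.
Let~$G$ be the graph of the arcs of~$D$ between~$U$ and~$W$.

These two posets are rooted forests, and~$G$ shrinks along both.
The union of~$G$ with their comparability graphs is the subgraph of~$D$ induced by~$U \cup W$, which is chordal by Lemma~\ref{lem:chordal}.
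Thus, Proposition~\ref{prop:reversal} applies.
Moreover, by visibility, the coordinates of the points of the open cones~$C^-$ and~$C^+$ strictly increase along~$\tle$.
The posets of~$C^-$ and~$C^+$ may have further relations on~$U$ and~$W$, but the next lemma shows that they create no further obstruction.

\begin{lemma}
\label{lem:localGlobal}
There are~$\alpha(U,W)$ chambers of~$\Fan(D,\eps)$ in~$C^- \times C^+$, and~$\alpha(U,W^\op)$ chambers of~$\Fan(D,\eps^e)$ in~$C^- \times (-C^+)$.
\end{lemma}

\begin{proof}
Let~$\eta = 1$ in the first case and~$\eta = -1$ in the second.
A generic point orients each arc from its smaller to its larger coordinate.
By Proposition~\ref{prop:cutting}, we must count the orientations of~$G$ given by the points of~$C^- \times \eta C^+$.
They are all admissible.

Conversely, consider an admissible orientation.
Set~$f(u,v) = 0$ if~$u$ points to~$v$, and~$f(u,v) = 1$ if~$v$ points to~$u$.
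As there is no directed triangle, $f$ is weakly increasing in~$u$ for~$\tle$.
It is weakly decreasing in~$v$ if~$\eta = 1$, and weakly increasing in~$v$ if~$\eta = -1$.
Add a new minimum~$\bot$ to each of~$U$ and~$W$.
These monotonicity properties are preserved if we set~$f(\bot,v) = 0$ for~$v \in W \cup \{\bot\}$ and~$f(u,\bot) = (1+\eta)/2$ for~$u \in U$.

Pick~$y = (y^-,y^+) \in C^- \times C^+$ with distinct coordinates.
For~$u \in U_e$, let~$r(u)$ be the $\tle$-largest vertex~$s \in U$ of the path from~$u$ to~$a$ such that~$y_s \le y_u$, or~$r(u) = \bot$ if there is none.
Define~$r$ on~$W_e$ in the same way, using~$W$ and~$b$.
Then~$r$ fixes~$U$ and~$W$ pointwise.

We claim that~$r(u) \tle r(u')$ whenever~$u,u' \in U_e$ are adjacent in~$D$ and~$y_u < y_{u'}$.
Indeed, assume that~$s := r(u) \ne \bot$.
The vertices~$s$, $u$ and~$u'$ lie on a common path ending at~$a$.
Since~$s$ is visible past~$a$ and~$y_s < y_{u'}$, the vertex~$u'$ is not on the path from~$s$ to~$a$.
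Hence,~$s$ is on the path from~$u'$ to~$a$, and~$s \tle r(u')$.
The same claim holds in~$W_e$.

Now orient~$D^-$ by~$y^-$, orient~$D^+$ by~$\eta y^+$, and orient each crossing arc~$(u,v)$ according to the value~$f(r(u),r(v))$.
This value is defined, since~$(r(u),r(v))$ is an arc unless one of its entries is~$\bot$.
This orientation of~$D$ extends the given orientation of~$G$.
It has no directed triangle inside~$D^-$ or~$D^+$, and none meeting both sides by the claim and the monotonicity of~$f$.
It is thus acyclic by Lemma~\ref{lem:chordal}, so it is given by some point~$(x^-,x^+)$.
The points~$x^-$ and~$x^+$ lie in the same regions of the graphical arrangements of~$D^-$ and~$D^+$ as~$y^-$ and~$\eta y^+$.
Hence,~$(x^-,x^+) \in C^- \times \eta C^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The inequality follows from Lemma~\ref{lem:localGlobal} and Proposition~\ref{prop:reversal} by summing over all pairs of chambers~$(C^-,C^+)$.
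If~$e$ is complete, equality holds by Proposition~\ref{prop:fVector}.
Otherwise, some pair~$(u,v) \in U_e \times W_e$ is not an arc, so that~$u \ne a$ and~$v \ne b$.
Let~$C^-$ be the chamber of a generic point whose largest coordinate is~$x_u$ and whose second largest is~$x_a$.
Then~$U(C^-) = \{a,u\}$.
Similarly, there is a chamber~$C^+$ with~$W(C^+) = \{b,v\}$.
For this pair of chambers, the inequality is strict by Example~\ref{exm:strict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If~$D$ has no induced copy of~$\K$, all edges are complete.
The other three conditions then follow from Propositions~\ref{prop:fVector} and~\ref{prop:degrees} and Remark~\ref{rem:switches}.
Otherwise, some edge is not complete by Lemma~\ref{lem:complete}\,(i).
Theorem~\ref{thm:main2} then provides two Cambrian associahedra with different numbers of vertices, so that the other three conditions fail.
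\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Isomorphism types}
\label{sec:isomorphisms}

We finally prove Theorem~\ref{thm:main3}.
We construct isomorphisms when~$D$ has only small tournaments (Section~\ref{subsec:small}), and then present the counterexample (Section~\ref{subsec:counterexample}).

\subsection{Small tournaments}
\label{subsec:small}

Piecewise linear maps are a classical way to compare Cambrian fans~\cite{ReadingSpeyer}.
We use the following one.

\begin{lemma}
\label{lem:homeomorphism}
If~$e$ is complete and~$\min(|U_e|,|W_e|) \le 2$, then~$\Asso(D,\eps)$ and~$\Asso(D,\eps^e)$ have isomorphic face lattices.
\end{lemma}

\begin{proof}
Let~$e = (a,b)$.
By Remark~\ref{rem:switches}, we can assume that~$|W_e| \le 2$.
If~$W_e = \{b,v\}$, then~$(b,v)$ is an edge.
Set~$\mu(x) := x_v$ if~$W_e = \{b,v\}$ and~$\eps_b(x_v - x_b) \ge 0$, and~$\mu(x) := x_b$ in all other cases.
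The function~$\mu$ is continuous.
As~$e$ is complete, $x$ lies in the shard of some crossing arc if and only if~$x_u \in \{x_b, \mu(x)\}$ for some~$u \in U_e$ visible past~$a$ at~$x$.

Define~$\varphi : \R^V \to \R^V$ by
\[
\varphi(x)_w := \begin{cases} x_w & \text{if } w \in V^-, \\ x_b + \mu(x) - x_w & \text{if } w \in V^+. \end{cases}
\]
Let~$\mu'$ and~$\varphi'$ be the analogous maps for~$\eps^e$.
We have~$\varphi(x)_b = \mu(x)$ and~$\mu'(\varphi(x)) = x_b$.
Hence,~$\varphi$ is a homeomorphism with inverse~$\varphi'$, and it sends the union of the shards of the crossing arcs for~$\eps$ onto that for~$\eps^e$.
It also sends the shard of any other arc for~$\eps$ onto its shard for~$\eps^e$, since it preserves the differences of coordinates in~$V^-$ and negates those in~$V^+$.
Therefore, $\varphi$ sends the chambers of~$\Fan(D,\eps)$ to those of~$\Fan(D,\eps^e)$.
The cones of a normal fan are the intersections of closures of chambers, so~$\varphi$ induces an isomorphism between the posets of cones.
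\end{proof}

\begin{proposition}
\label{prop:small}
Conjecture~\ref{conj:Pilaud} holds if~$D$ contains no tournament on five vertices.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main1}, we only need to prove (i)\,$\Rightarrow$\,(iv).
Assume~(i) and let~$e = (a,b)$ be an edge.
It is complete, and we can assume by symmetry that~$W_e$ is a chain.
If~$|U_e| \ge 2$ and~$|W_e| \ge 3$, then~$a$, another vertex of~$U_e$ and three vertices of~$W_e$ form a tournament, which is excluded.
Thus, Lemma~\ref{lem:homeomorphism} applies to all edges, and we conclude by Remark~\ref{rem:switches}.
\end{proof}

\subsection{A counterexample}
\label{subsec:counterexample}

Let~$D$ be the transitive closure of the tree with edges~$(1,3)$, $(2,3)$, $(3,4)$, $(4,6)$, $(5,6)$ and~$(6,7)$, drawn in Figure~\ref{fig:graphs}\,(right).
We consider the two signatures with~$\eps_v = 1$ for all~$v \ne 3$.
By Theorem~\ref{thm:main1}, neither the $f$-vector nor the degree sequence can distinguish their associahedra.
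We use instead the adjacencies between their vertices of degree~$8$.

As in Section~\ref{subsec:rooted}, we build the chambers by inserting~$6, 5, 4, 3, 2, 1$ in this order, each in a gap of the list of its parent.
A gap is \defn{bounded} if it lies between two consecutive elements of this list.
The \defn{degree} of a chamber is the degree of the corresponding vertex.

\begin{lemma}
\label{lem:degree8}
A chamber has degree~$8$ if and only if
\begin{itemize}
\item $5$ is inserted in the gap between~$6$ and~$7$,
\item one of~$4$, $3$ and~$2$ is inserted in a gap with endpoints~$6$ and~$7$, and
\item $1$ and~$2$ are inserted in the same bounded gap.
\end{itemize}
\end{lemma}

\begin{proof}
An insertion does not modify the order on the previous vertices.
In an unbounded gap, it creates one cover relation.
In a bounded gap with endpoints~$p \prec q$, it creates two, and it destroys the cover relation~$p \prec q$ if this was one.
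The degree is thus~$6$ plus the number of insertions in a bounded gap whose endpoints do not form a cover relation at that time.
Call these insertions \defn{special}.

By~\eqref{eq:lists} and induction, two consecutive elements~$p \prec q$ of the list of the parent of~$v$ form a cover relation in the order induced on the vertices~$w > v$.
The insertion of~$v$ between~$p$ and~$q$ is therefore special exactly when~$5$ or~$2$ was inserted before~$v$ and lies between~$p$ and~$q$.
In the first case, $5$ was inserted between~$6$ and~$7$ and~$p \preceq 6 \prec 7 \preceq q$, which forces~$(p,q) = (6,7)$.
In the second case, $v = 1$ and~$2$ was inserted in the same gap.

Once~$4$ or~$3$ is inserted between~$6$ and~$7$, the subsequent lists do not contain both~$6$ and~$7$.
Hence, at most one of the insertions of~$4$, $3$ and~$2$ is special.
When one of them is, the insertion of~$1$ is special if and only if~$1$ and~$2$ share a bounded gap.
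\end{proof}

Table~\ref{tab:chambers} lists the chambers of Lemma~\ref{lem:degree8}.
Its columns show~$\Lambda(6) \cup \{4\}$, $\Lambda(4) \cup \{3\}$ and~${\Lambda(3) \cup \{1,2\}}$, each written by increasing coordinates, where~$*$ stands for both~$1$ and~$2$.
Recall that~$\Lambda(3)$ consists of~$3$ and the entries on its right in the second column when~$\eps_3 = 1$, and of~$3$ and the entries on its left when~$\eps_3 = -1$.

\begin{table}[ht]
\[
\begin{array}{c|lll}
\multicolumn{4}{c}{\eps_3 = 1} \\[.1cm]
A_1 & 467 & 3467 & 346{*}7 \\
A_2 & 467 & 4367 & 36{*}7 \\
A_3 & 467 & 4637 & 3{*}7 \\
A_4 & 647 & 437 & 3{*}7 \\
A_5 & 647 & 347 & 34{*}7 \\
A_6 & 647 & 347 & 3{*}47
\end{array}
\hspace{2cm}
\begin{array}{c|lll}
\multicolumn{4}{c}{\eps_3 = -1} \\[.1cm]
B_1 & 467 & 4673 & 46{*}73 \\
B_2 & 467 & 4637 & 46{*}3 \\
B_3 & 647 & 437 & 4{*}3 \\
B_4 & 647 & 473 & 4{*}73 \\
B_5 & 467 & 4637 & 4{*}63 \\
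B_6 & 647 & 473 & 47{*}3
\end{array}
\]
\caption{The chambers of degree~$8$ for the two signatures.}
\label{tab:chambers}
\end{table}

\begin{proposition}
\label{prop:counterexample}
The graph of~$\Asso(D,\eps)$ has a cycle of length~$5$ whose vertices all have degree~$8$ when~$\eps_3 = 1$, but not when~$\eps_3 = -1$.
\end{proposition}

\begin{proof}
Two distinct chambers are adjacent if and only if their posets have linear extensions which differ by the transposition of two consecutive entries.

Assume first that~$\eps_3 = 1$, and append~$1257$ to each of the words
\[
346, \quad 436, \quad 463, \quad 643, \quad 634, \quad 364.
\]
We obtain linear extensions of the posets of~$A_1$, $A_2$, $A_3$, $A_4$, $A_5$ and~$A_5$ respectively.
Cyclically consecutive words differ by the transposition of two consecutive entries, so~$A_1, \dots, A_5$ form a cycle.

Assume now that~$\eps_3 = -1$.
The posets of two adjacent chambers order at most one pair in opposite ways.
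Both~$1$ and~$2$ are smaller than~$6$ in~$B_5$, and larger than~$6$ in the five other chambers.
Both~$1$ and~$2$ are larger than~$7$ in~$B_6$, and smaller than~$7$ in the five other chambers.
Hence, $B_5$ and~$B_6$ have no neighbor of degree~$8$, which leaves only four chambers for a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The first claim is Proposition~\ref{prop:small}.
The graph~$D$ of this section is transitive, so it satisfies~(i), and thus~(ii) by Theorem~\ref{thm:main1}.
By Proposition~\ref{prop:counterexample}, it does not satisfy~(iii), and therefore not~(iv).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
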